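\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\hcal}{\mathcal H}
\newcommand{\gcal}{\mathcal G}
\newcommand{\acal}{\mathcal A}
\newcommand{\ecal}{\mathcal E}
\newcommand{\pcal}{\mathcal P}
\newcommand{\ncal}{\mathcal N}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defn}[theo]{Definition}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}
\numberwithin{equation}{section}

\title{Quantum ergodic eigenbases with two nodal domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S^n$ be the round sphere of dimension $n\geq 3$. We construct a real orthonormal eigenbasis of $L^2(S^n)$ which is quantum uniquely ergodic and in which a density-one subsequence consists of functions with exactly two nodal domains (Theorem \ref{main1}). Thus equidistribution in phase space does not force the nodal count to grow. We also show that every even, flow-invariant probability measure on $S^*S^n$ is the quantum limit of spherical harmonics with exactly two nodal domains (Theorem \ref{main2}).
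\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold and $(u_j)$ an orthonormal basis of real Laplace eigenfunctions, ordered by eigenvalue. The nodal domains of $u_j$ are the components of $\{u_j\neq0\}$, and we write $\nu(u_j)$ for their number. A sequence of normalized eigenfunctions is \emph{equidistributed} if
\begin{equation}\label{equi}
\langle Au_j,u_j\rangle\longrightarrow\int_{S^*M}\sigma_A\,d\mu_L
\end{equation}
for every classical pseudodifferential operator $A$ of order zero, where $\mu_L$ is normalized Liouville measure. The basis is \emph{quantum ergodic} (QE) if \eqref{equi} holds along a subsequence of density one, and \emph{quantum uniquely ergodic} (QUE) if it holds for the whole basis.

Courant's theorem gives $\nu(u_j)\leq j$. The examples of Stern and Lewy \cite{BH,L} show that $\nu$ can stay bounded along a sequence of eigenfunctions, so a lower bound needs a hypothesis. In several well-known results that hypothesis is equidistribution. Ghosh, Reznikov and Sarnak \cite{GRS} used it, together with the Lindel\"of hypothesis, for Maass forms. Jung and Zelditch \cite{JZ1} proved that $\nu(u_j)\to\infty$ along a density-one sequence of even or odd eigenfunctions on negatively curved surfaces with a suitable reflection. Jang and Jung \cite{JJ} deduced nodal growth from QUE on surfaces with a reflection. On spheres, random bases are equidistributed \cite{Z,V}, and a random harmonic of degree $l$ on $S^n$ has on the order of $l^n$ nodal domains \cite{NS}.

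In the other direction, Jung and Zelditch \cite{JZ2} found Kaluza--Klein three-manifolds on which a density-one sequence of eigenfunctions has exactly two nodal domains. They also gave an explicit basis with this nodal count on a flat three-torus. As they point out, the Kaluza--Klein metrics are never ergodic. Their equivariant eigenfunctions concentrate on level sets of the conserved vertical momentum, and the same circle symmetry is what connects the nodal domains. To our knowledge, no equidistributed sequence with bounded nodal count was known on any manifold.

These results leave open whether quantum ergodicity of a basis, or at least QUE, forces $\nu(u_j)\to\infty$ along a subsequence of density one. Our main theorem gives a negative answer in every dimension $n\geq3$.

\begin{theo}\label{main1}
Let $n\geq3$. There is an orthonormal basis $(u_j)$ of $L^2(S^n)$, consisting of real spherical harmonics, such that
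\begin{itemize}
\item[(i)] the basis is QUE;
\item[(ii)] $\nu(u_j)=2$ for all $j$ in a set of density one.
\end{itemize}
\end{theo}

Our second result says that the minimal nodal count places no restriction on the quantum limit. Call a measure on $S^*S^n$ \emph{even} if it is invariant under $(x,\xi)\mapsto(x,-\xi)$. Quantum limits of real eigenfunctions are necessarily even and invariant under the geodesic flow.

\begin{theo}\label{main2}
Let $n\geq3$ and let $\mu$ be an even, flow-invariant probability measure on $S^*S^n$. For all large $l$ there is a normalized real spherical harmonic $u_l$ of degree $l$ with $\nu(u_l)=2$, such that $\langle Au_l,u_l\rangle\to\int\sigma_A\,d\mu$ for every $A$ of order zero.
\end{theo}

Without the nodal conclusion, the realization of invariant measures on the sphere is due to Jakobson and Zelditch \cite{JaZ}.

\begin{rem}
Theorem \ref{main1} concerns quantum ergodicity of a basis. The geodesic flow of $S^n$ is periodic, and the proof uses the large multiplicities. We do not decide whether the nodal count must grow for metrics with ergodic flow, or for QE bases on surfaces without symmetry. Nor do we answer Hoffmann-Ostenhof's question of whether every manifold has \emph{some} sequence of eigenfunctions with unbounded nodal count.
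\end{rem}

Throughout, $m=n-1$. We write $\hcal_l$ for the real spherical harmonics of degree $l$, $N_l=\dim\hcal_l\asymp l^m$, and $\lambda^2=l(l+n-1)$. The degree $l$ is always large. The notations $X\lessapprox Y$ and $X=\widetilde O(Y)$ mean $|X|\leq C(\log l)^CY$. Constants and $o(1)$ terms may depend on $n$ and on the parameters $K,\delta$ of section \ref{conn}, but are otherwise uniform.

\subsection{Outline of the proof of Theorem \ref{main1}}
We first find almost orthonormal vectors spanning a subspace of $\hcal_l$ of dimension $(1-o(1))N_l$. Each is concentrated in a tube of radius $\widetilde O(l^{-1/2})$ about a great circle. Signed sums of $K$ of them are nearly equidistributed when $K$ is large. Since $n\geq3$, the $K$ tubes in such a sum are typically disjoint.

To every sum we add a polynomially small multiple of one fixed harmonic $b$. It dominates outside the tubes. Its nodal domains consist of concentric shells, joined to each other by a helicoid along one more great circle. The main point (Proposition \ref{key}) is that no nodal domain is trapped inside a tube. In a tube there are two rapidly varying phases, so there is a direction in which both are constant. The Hessian inequality shows that the amplitude is not small at a local maximum. From there we travel in the free direction to the outside of the tube. The argument tolerates polynomially small errors, which allows an exact orthonormalization at the end.

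Reconnecting nodal domains by a small perturbation goes back to Stern and Lewy, and the helicoid is the mechanism of \cite{JZ2}. Orthonormal systems of positive density built from Gaussian beams appear in Han \cite{H}.

\subsection{Outline of the proof of Theorem \ref{main2}}
As in \cite{JaZ}, we approximate $\mu$ by an average over finitely many great circles and sum the corresponding beams. We then add the small multiple of $b$ and apply Proposition \ref{key}.

\section{Spherical harmonics concentrated near a great circle}

\subsection{Beams and their amplitudes}
Fix the point $p=(1,0,\dots,0)\in S^n\subset\R^{n+1}$. Let $\gamma$ be an oriented great circle, with oriented orthonormal frame $e,e'$ for its plane. Put $z=x\cdot e+i\,x\cdot e'$, and let $y\in\R^m$ be the component of $x$ orthogonal to that plane. We choose orthonormal coordinates for $y$ so that $y(p)$ is a non-negative multiple of the first basis vector. Where $z\neq0$ we write
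$$z=|z|e^{i\theta},\qquad w=y/|z|,\qquad s=\sqrt l\,w .$$
Then $|z|^2=(1+|w|^2)^{-1}$, and the volume element is
$$d\theta\,dy=(1+|w|^2)^{-(n+1)/2}d\theta\,dw.$$
Set
$$S=(\log l)^4,\qquad T_\gamma=\{z\neq0,\ |s|\leq S\}.$$

Let $L_\gamma=-i\partial_\theta$. For an integer $2\leq d\leq(\log l)^6$, let $E(\gamma,d)\subset\hcal_l\otimes\C$ be the sum of the eigenspaces of $L_\gamma$ with eigenvalues $l-k$, $0\leq k\leq d$. We call its elements \emph{beams}. Let $\pcal_d$ be the space of complex polynomials of degree at most $d$ on $\R^m$, with the norm $\|q\|_G^2=\int|q|^2e^{-|s|^2}ds$.

\begin{lem}\label{amp}
Each $f\in E(\gamma,d)$ has the form
\begin{equation}\label{form}
f=l^{m/4}z^l\,a(\theta,s),\qquad a(\theta,s)=\sum_{k=0}^de^{-ik\theta}a_k(s),\quad a_k\in\pcal_k .
\end{equation}
For every $\theta$, the map $f\mapsto a(\theta,\cdot)$ is a linear bijection onto $\pcal_d$, and $\|a(\theta,\cdot)\|_G\asymp\|f\|_{L^2}$. If $\|f\|_{L^2}=1$, then $f$ and its derivatives of order at most two are $O(l^{-\infty})$ outside $T_\gamma$.
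\end{lem}

\begin{proof}
A homogeneous polynomial of degree $l$ and weight $l-k$ has the form $z^{l-k}\sum_j|z|^{2j}q_{k-2j}(y)$, where $q_i$ is homogeneous of degree $i$. It is harmonic exactly when
$$4j(l-k+j)q_{k-2j}=-\Delta_yq_{k-2j+2}\qquad(j\geq1).$$
So $q_k$ is arbitrary and determines the other terms. Division by $z^l$ gives $e^{-ik\theta}\sum_jq_{k-2j}(w)$. This proves \eqref{form} and the bijectivity.

Put $J_t(s)=(1+|s|^2/l)^{-t}$. Then
$$\|f\|_{L^2}^2=2\pi\sum_k\int|a_k|^2J_{l+(n+1)/2}\,ds.$$
Write the $k$-th component of $f$ as $e^{i(l-k)\theta}g_k(y)$. The function $g_k$ vanishes to high order at $z=0$ and satisfies $(\Delta+\lambda^2)g_k=(l-k)^2|z|^{-2}g_k$. By Green's formula, $\int g_k\overline{g_{k'}}\,|z|^{-2}dy=0$ for $k\neq k'$. That is, the $a_k$ are orthogonal for the weight $J_{l+(n-1)/2}$.

On $|s|\leq S$ both weights equal $(1+o(1))e^{-|s|^2}$. The recurrence for Hermite polynomials gives $|q(s)|\leq(C(1+|s|))^d\|q\|_G$ for $q\in\pcal_d$. Moreover, for each $N$,
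\begin{equation}\label{tail}
(C(1+|s|))^d\,J_{l/2}(s)\leq C_N\,l^{-N}(1+|s|)^{-N},\qquad|s|\geq S/2 .
\end{equation}
To see this, note that $d\log l\leq(\log l)^7=o(S^2)$. Then use $J_{l/2}\leq e^{-|s|^2/4}$ when $|s|^2\leq l$, and $1+|s|^2/l\geq2$ otherwise. Hence both weights define norms on $\pcal_d$ equal to $(1+o(1))\|\cdot\|_G$, and the norm equivalence follows.

Finally, $|z|^l=J_{l/2}(s)$, so \eqref{tail} gives $f=O(l^{-\infty})$ for $|s|\geq S/2$. Interior elliptic estimates on balls of radius $1/l$ give the derivative bounds.
\end{proof}

\subsection{The envelope}
Let $H_\alpha$ be the orthonormal Hermite polynomials for $\|\cdot\|_G$, and define
$$\ecal_d(s)=\max_{q\in\pcal_d,\ \|q\|_G=1}|q(s)|=\Big(\sum_{|\alpha|\leq d}H_\alpha(s)^2\Big)^{1/2}.$$
This function is positive and radial.

\begin{lem}\label{env}
Let $|s|\leq4S$.
\begin{itemize}
\item[(i)] We have $|\nabla\log\ecal_d(s)|\lessapprox1$. The amplitude of a unit beam satisfies $|\partial^\alpha_{\theta,s}a|\lessapprox\ecal_d(s)$ for $|\alpha|\leq2$.
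\item[(ii)] $\ecal_d(s)\lessapprox\ecal_{d-1}(s)$.
\item[(iii)] If $|s'|\geq|s|$, then $e^{-|s'|^2/2}\ecal_d(s')\lessapprox e^{-|s|^2/2}\ecal_d(s)$.
\end{itemize}
\end{lem}

\begin{proof}
In the Hermite basis one sees that
\begin{equation}\label{ladder}
\|\partial_iq\|_G\leq\sqrt{2d}\,\|q\|_G,\qquad\|s_iq\|_G\leq\sqrt{2d+2}\,\|q\|_G,\qquad q\in\pcal_d .
\end{equation}
Also, $\partial_\theta a$ is the amplitude of $i(L_\gamma-l)f$, whose norm is at most $d\|f\|$. Together with Lemma \ref{amp}, this gives (i). Part (ii) follows from the three-term recurrence, since there are $\widetilde O(1)$ indices with $|\alpha|=d$.

For (iii), put $h_\alpha=H_\alpha e^{-|s|^2/2}$ and $P=\sum_{|\alpha|\leq d}h_\alpha^2$. Since $\Delta h_\alpha=(|s|^2-2|\alpha|-m)h_\alpha$, the radial function $P$ is subharmonic for $|s|^2\geq2d+m$. It tends to zero at infinity, so it is non-increasing in that region. The Hermite functions are uniformly bounded, so $P\lessapprox1$ everywhere. It remains to show that $P\gtrapprox1$ for $|s|^2\leq2d+m$.

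We use Sonin's argument \cite[\S7.31]{Sz}. For the one-dimensional Hermite function $h_d$, the quantity
$$h_d(t)^2+\frac{h_d'(t)^2}{2d+1-t^2}$$
has derivative $2t\,h_d'(t)^2(2d+1-t^2)^{-2}\geq0$ on $0\leq t\leq\sqrt{2d}$. At $t=0$ it is at least $cd^{-1/2}$. So $h_d^2+h_d'^2\gtrapprox1$ on this interval. As $h_d'=\sqrt{2d}\,h_{d-1}-th_d$, we get $P(t,0,\dots,0)\gtrapprox1$ there. The remaining radii form an interval of length $O(d^{-1/2})$, on which $|\nabla\log P|=O(\sqrt d)$ by \eqref{ladder}.
\end{proof}

\subsection{Regular beams}
Fix
$$\beta=\frac1{10},\qquad\kappa=\frac1{100n}.$$

\begin{defn}
A unit beam $f\in E(\gamma,d)$ is \emph{regular} if its amplitude has the following two properties.
\begin{itemize}
\item[(R1)] For all $\theta$ and all $|s|\leq S$,
$$|a|+\sum_{i=2}^m|\partial_{s_i}a|\geq l^{-\kappa}\ecal_d(s).$$
\item[(R2)] For every $\theta$ and every $|s^0|\leq S$, there is a line $\Lambda\subset\R^m$, parallel to the $s_2$-axis and within distance $m\,l^{-3\kappa}$ of $s^0$, such that
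$$|a(\theta,s)|\geq l^{-\beta}\ecal_d(s)\qquad\text{for }s\in\Lambda,\ |s|\leq3S .$$
\end{itemize}
\end{defn}

\begin{prop}\label{generic}
A uniformly distributed unit vector in $E(\gamma,d)$ is regular with probability $1-o(1)$, uniformly in $\gamma$ and $d$.
\end{prop}

The proof is given in section \ref{genproof}.

\section{The background harmonic}

Let $\gamma_0$ be the great circle in the $(x_1,x_2)$-plane; it passes through $p$. Let $\psi=\arccos x_1$ be the distance from $p$. Let $Z(\psi)$ be the zonal harmonic of degree $l$ with $Z(0)=1$, so that
\begin{equation}\label{zonal}
Z''+m\cot\psi\,Z'+\lambda^2Z=0 .
\end{equation}
Put $B_0=(Z^2+\lambda^{-2}Z'^2)^{1/2}$. This function is symmetric about $\pi/2$, and $(B_0^2)'=-2m\lambda^{-2}\cot\psi\,Z'^2$. Hence $B_0\leq1$ and $|Z'|\leq\lambda$, and so $B_0\geq1/2$ for $\psi\leq1/(2\lambda)$. Integrating from that point, we obtain
\begin{equation}\label{B0}
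|(\log B_0)'|\leq m|\cot\psi|,\qquad c\,l^{-m}\leq B_0\leq1 .
\end{equation}
Define
$$F=(x_1+ix_2)^{l-1}(x_3+ix_4),\qquad b=\Re F+l^{-3}Z\in\hcal_l .$$
For fixed small $\delta>0$, let $\ncal=\{x:\dist(x,\gamma_0)<\delta/2\}$.

\begin{lem}\label{back}
\begin{itemize}
\item[(i)] At every point of $S^n$ we have $|b|+|\nabla b|+|\nabla^2b|\geq c\,l^{-n-3}$.
\item[(ii)] There are connected sets $\Gamma_\pm\subset\ncal$ on which $\pm b\geq l^{-1}$. Every $x\in\ncal$ with $\pm b(x)>0$ is joined to $\Gamma_\pm$ by a path in $\ncal$ along which $\pm b\geq\min(|b(x)|,l^{-1})$.
\end{itemize}
\end{lem}

\begin{proof}
Write $z_0=x_1+ix_2$ and $x_3+ix_4=re^{i\varphi}$.

(i) Let $\mathcal J$ denote the left side. If $|z_0|\leq0.9$, then $F$ and $\nabla F$ are exponentially small, and \eqref{B0} gives the bound. Suppose $|z_0|\geq0.9$. The field $\partial_\varphi$ is smooth on $S^n$, and $\partial_\varphi b=-\Im F$, $\partial_\varphi^2b=-\Re F$. Thus $|F|+|\nabla\Im F|\leq C\mathcal J$. We have
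$$\nabla F=(l-1)F\,\nabla z_0/z_0+z_0^{l-1}\nabla(x_3+ix_4),$$
and $\nabla x_3,\nabla x_4$ are uniformly independent in this region. Taking imaginary parts gives $|z_0|^{l-1}\leq Cl\mathcal J$, and hence $|\nabla F|\leq Cl\mathcal J$. Therefore $l^{-3}(|Z|+|\nabla Z|)\leq Cl\mathcal J$, and we apply \eqref{B0}.

(ii) We treat the sign $+$; the other is identical. Put $r_*=l^{-1/2}$ and
$$\Gamma_+=\{x_i=0\text{ for }i\geq5,\ r=r_*,\ F>0\}.$$
This is a closed curve parametrized by $\arg z_0$, and $b\geq cl^{-1/2}$ on it.

Starting from $x$, turn $\varphi$ so that $\Re F$ increases to $|F|$. In all later moves, adjust $\varphi$ so that $F\geq0$. Keeping $z_0$ fixed, increase $r$ until $x_i=0$ for $i\geq5$. During these moves $Z$ is constant and $b$ does not decrease. Now $F=r(1-r^2)^{(l-1)/2}$, which has its only maximum at $r_*$.

If $r>r_*$, decrease $r$ to $r_*$ with $x_1$ fixed, by increasing $|x_2|$. Then $b$ increases. If $r<r_*$, increase $r$ to $r_*$ with $\arg z_0$ fixed. For $r\leq r_*/2$ we have $dF/dr\geq c$, while $l^{-3}|\nabla Z|=O(l^{-2})$, so $b$ increases. For $r_*/2\leq r\leq r_*$ we have $b\geq l^{-1}$. The whole path lies in $\ncal$.
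\end{proof}

\section{Connectivity of the nodal domains}\label{conn}

We say that great circles $\gamma_1,\dots,\gamma_K$ are \emph{$\delta$-separated} if
$$\dist(\gamma_i,\gamma_j)>\delta\quad(0\leq i<j\leq K),\qquad\dist(p,\gamma_j)<\frac\pi2-\delta\quad(1\leq j\leq K).$$
Note that the first condition includes $\gamma_0$. Put $\epsilon=l^{-3n-9}$.

\begin{prop}\label{key}
Fix $K$ and $\delta>0$. Let $\gamma_1,\dots,\gamma_K$ be $\delta$-separated, let $f_j\in E(\gamma_j,d_j)$ be regular, and let $c_j\in[-2,2]$. Suppose that
$$u=\sum_{j=1}^Kc_j\Re f_j+\epsilon b+\mathsf e,\qquad\mathsf e\in\hcal_l,\quad\|\mathsf e\|_{C^2}\leq\epsilon\,l^{-n-6}.$$
Then $\nu(u)=2$ for $l\geq l_0(n,K,\delta)$.
\end{prop}

The proof occupies the rest of this section. We use the notation
$$\tau=\epsilon\,l^{-n-5},\qquad W(\psi)=\epsilon\,l^{-3}Z(\psi),\qquad B(\psi)=\epsilon\,l^{-3}B_0(\psi).$$
By \eqref{B0}, $|W|\leq B$ and $B\geq c\,l^3\tau$. Let $T_j=T_{\gamma_j}$. Lemma \ref{amp} gives
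\begin{equation}\label{outside}
u=\epsilon b+O(\tau/l)\quad\text{in }C^2\text{ outside }\bigcup_jT_j .
\end{equation}
In particular, $\pm u>0$ on $\Gamma_\pm$. Let $D_+$ be the nodal domain containing $\Gamma_+$. We will show that every positive local maximum of $u$ lies in $D_+$.

\subsection{Coordinates adapted to the two phases}
Near $\gamma=\gamma_j$, our choice of the coordinates $y$ gives
\begin{equation}\label{cospsi}
\cos\psi=\frac{k_1\cos(\theta-\theta_1)+k_2w_1}{\sqrt{1+|w|^2}},\qquad k_1,k_2\geq\sin\delta ,
\end{equation}
for some $\theta_1$. Thus $(\theta,\psi,w_2,\dots,w_m)$ are coordinates on a fixed neighbourhood of $\gamma$. The change of variables and its inverse have uniformly bounded derivatives, and $\partial w_1/\partial w_i=O(|w_i|)$ for $i\geq2$. In particular, $|w|$ increases with $|w_2|$ along the $w_2$-coordinate curves near $\gamma$. These curves exist because $m\geq2$. From now on $\partial_\theta$, $\partial_\psi$ and $\partial_i=\partial_{w_i}$ refer to the new coordinates.

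On the larger tube $|s|\leq3S$, write $c_jf_j=e^{il\theta}g$ and put
$$\acal(s)=|c_j|\,l^{m/4}e^{-|s|^2/2}\ecal_{d_j}(s).$$
Here $F$ is exponentially small, and the other beams are $O(l^{-\infty})$. So
\begin{equation}\label{inside}
u=\Re(e^{il\theta}g)+W(\psi)+O(\tau/l)\quad\text{in }C^2 .
\end{equation}
We have $|z|^l=(1+o(1))e^{-|s|^2/2}$, and the first two $s$-derivatives of $|z|^l$ are $\widetilde O(|z|^l)$. Lemma \ref{env}(i) and (R1) therefore give
\begin{gather}
|\partial^\alpha g|\lessapprox l^{|\alpha|/2}\acal\qquad(|\alpha|\leq2),\label{slow}\\
|g|+l^{-1/2}\sum_{i=2}^m|\partial_ig|\gtrapprox l^{-\kappa}\acal\qquad\text{on }T_j.\label{nondeg}
\end{gather}

\subsection{The region outside the tubes}

\begin{lem}\label{ext}
Fix $c_0>0$. For large $l$, every $x\notin\bigcup T_j$ with $u(x)\geq c_0\tau$ lies in $D_+$. So does every positive local maximum of $u$ outside $\bigcup T_j$.
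\end{lem}

\begin{proof}
For $x\in\ncal$, the first statement follows from Lemma \ref{back}(ii) and \eqref{outside}. Suppose $x\notin\ncal$, and let $\Sigma=\{\psi=\psi(x)\}$. This is a round sphere of dimension $n-1\geq2$ and radius at least $\sin(\delta/2)$, and it meets $\gamma_0$.

Put $R=S/\sqrt l$. By \eqref{cospsi}, the values of $\theta$ on $\Sigma\cap T_j$ lie in at most two intervals of length $O(\sqrt R)$. So $\Sigma\cap\bigcup T_j$ is covered by at most $2K$ balls of radius $O(\sqrt R)$. After merging those that meet, we may take them to be disjoint closed balls of radius $O(\sqrt R)$, each meeting a tube. Their complement in $\Sigma$ is path connected and contains $\Sigma\cap\gamma_0$.

If $|w|<R^{1/4}$ at $x$ in the coordinates of some $\gamma_j$, first increase $|w_2|$ along a coordinate curve until $|w|=R^{1/4}$. This path stays in $\Sigma$ and outside the tubes, and it ends outside the balls. Thus $x$ is joined to $\gamma_0$ within $\Sigma\setminus\bigcup T_j$. Stop the path when its distance from $\gamma_0$ first equals $\delta/3$. Up to that point $F$ is exponentially small and $Z$ is constant, so $u=u(x)+O(\tau/l)$. We are now in the case $x\in\ncal$.

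At a positive local maximum, $\nabla u=0$, and $\nabla^2u$ is negative semidefinite with trace $-\lambda^2u$. So $|u|+|\nabla u|+|\nabla^2u|\leq Cl^2u$. By Lemma \ref{back}(i) and \eqref{outside}, the left side is at least $cl^2\tau$. Hence $u\geq c\tau$, and the first statement applies.
\end{proof}

\subsection{Local maxima in a tube}

\begin{lem}\label{peak}
At a local maximum of $u$ lying in $T_j$ we have
\begin{gather}
|g|+B\gtrapprox l^{-2\kappa}\acal,\label{fat}\\
\Re(e^{il\theta}g)=|g|+o(|g|+B),\qquad W=B+o(|g|+B).\label{crest}
\end{gather}
\end{lem}

\begin{proof}
In proving \eqref{fat} we may assume $\acal\geq B$, so that $\tau=O(l^{-3}\acal)$. For $i\geq2$, \eqref{inside} and \eqref{slow} give
\begin{align*}
0=\partial_iu&=\Re(e^{il\theta}\partial_ig)+O(\tau),&
\partial_\theta\partial_iu&=-l\,\Im(e^{il\theta}\partial_ig)+\widetilde O(l\acal),\\
|\partial_i^2u|&\lessapprox l\acal,&
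|\partial_\theta^2u|&\lessapprox l^2|g|+l^{3/2}\acal .
\end{align*}
The Hessian is semidefinite, so $|\partial_\theta\partial_iu|^2\leq|\partial_\theta^2u|\,|\partial_i^2u|$. It follows that
$$l^{-1}|\partial_ig|^2\lessapprox\acal|g|+l^{-1/2}\acal^2 .$$
Combining this with \eqref{nondeg} and $|g|\lessapprox\acal$, we get $l^{-2\kappa}\acal^2\lessapprox\acal|g|+l^{-1/2}\acal^2$. Since $2\kappa<1/2$, \eqref{fat} follows.

Now let $\eta=l^{-1/2}(\acal+\tau)$. The conditions $\partial_\theta u=0$ and $\partial_\theta^2u\leq0$ give
$$\Im(e^{il\theta}g)=\widetilde O(\eta),\qquad\Re(e^{il\theta}g)\geq-\widetilde O(\eta).$$
The conditions $\partial_\psi u=0$ and $\partial_\psi^2u\leq0$, together with \eqref{zonal}, give
$$W'/\lambda=\widetilde O(\eta),\qquad W\geq-\widetilde O(\eta).$$
By \eqref{fat} and $B\geq cl^3\tau$, each of these errors is $o(|g|+B)$. This proves \eqref{crest}.
\end{proof}

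\subsection{Leaving a tube}
Let $x^0=(\theta_0,\psi_0,w_2^0,\dots,w_m^0)$ be a point with $|s|\leq3S/2$. Define a coordinate rectangle $Q(x^0)$ as follows. The coordinates $\psi,w_3,\dots,w_m$ are fixed at their values at $x^0$, and $|\theta-\theta_0|\leq l^{-3/4}$. The coordinate $w_2$ runs from $w_2^0$ to $\pm2S/\sqrt l$, with the sign chosen so that $|w_2|$ increases. On $Q(x^0)$ the variable $s_1$ changes by $O(l^{-1/4})$, so the rectangle lies in $|s|\leq3S$.

\begin{lem}\label{exit}
Suppose that $W(\psi_0)\geq B(\psi_0)/2$, and put $Y=|g|+W(\psi_0)$. Assume that
$$\Re(e^{il\theta}g)=|g|+o(Y)\ \text{ at }x^0,\qquad Y\gtrapprox l^{-\beta}\acal\ \text{ on }Q(x^0).$$
Then $x^0\in D_+$.
\end{lem}

\begin{proof}
By \eqref{slow}, $|\nabla g|\lessapprox l^{1/2+\beta}Y$ on $Q(x^0)$. Hence $g$ changes by $o(Y)$ along any segment in $Q(x^0)$ of length at most $l^{-1/2-2\beta}$.

We alternate two moves. The first advances $w_2$ by $l^{-1/2-2\beta}$, or to the end of the rectangle if that is closer. For the second, let $g_1$ be the current value of $g$. Change $\theta$ by at most $\pi/l$ so that $\Re(e^{il\theta}g_1)$ increases monotonically to $|g_1|$. At the end of this move $\Re(e^{il\theta}g)=|g|+o(Y)$, with an error that does not depend on the earlier moves. Therefore the same relation holds uniformly along the whole path. By \eqref{inside}, $u=(1+o(1))Y>0$ on it.

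There are $\widetilde O(l^{2\beta})$ moves, so $\theta$ changes in total by $\widetilde O(l^{-1+2\beta})=o(l^{-3/4})$. The path thus stays in $Q(x^0)$. It ends at a point with $|s|\geq2S$ and $u\geq B/3\geq\tau$, which lies in $D_+$ by Lemma \ref{ext}.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
Let $x^*$ be a positive local maximum of $u$. By Lemma \ref{ext} we may assume $x^*\in T_j$. Let $(\theta^*,s^*)$ be its original coordinates.

\emph{Case 1: $|g|\leq4B$ at $x^*$.} By Lemma \ref{peak}, at $x^*$ we have
$$W=(1+o(1))B,\qquad\Re(e^{il\theta}g)=|g|+o(B),\qquad\acal\lessapprox l^{2\kappa}B.$$
On $Q(x^*)$ we have $|s|\geq|s^*|-O(l^{-1/4})$. So $\acal\lessapprox\acal(s^*)$ there, by parts (i) and (iii) of Lemma \ref{env}. Since $2\kappa<\beta$, Lemma \ref{exit} applies with $x^0=x^*$.

\emph{Case 2: $|g|>4B$ at $x^*$.} Now $|g|\gtrapprox l^{-2\kappa}\acal$ and $\Re(e^{il\theta}g)=(1+o(1))|g|$ at $x^*$. Take the line $\Lambda$ given by (R2) for $(\theta^*,s^*)$. Keeping $\theta=\theta^*$, move $s$ along a segment to the nearest point of $\Lambda$. Then change the coordinate $\psi$ by $O(1/l)$ to reach a positive local maximum of $W$. This is possible by Sturm comparison in \eqref{zonal}, since $\psi$ stays away from $0$ and $\pi$. Call the endpoint $x^0$; there $W=B$.

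Along this path $s$ changes by $O(l^{-3\kappa})$. So $g$ changes by $\widetilde O(l^{-3\kappa}\acal)=o(|g|)$, and $B$ changes by a factor $1+o(1)$ by \eqref{B0}. Hence $u\geq(\frac34-o(1))|g|>0$ on the path, and $\Re(e^{il\theta}g)=(1+o(1))|g|$ at $x^0$. In the variables $(\theta,s)$, the rectangle $Q(x^0)$ is within $O(l^{-1/4})$ of $\{\theta^*\}\times\Lambda$. As $\beta<1/4$, (R2) and Lemma \ref{env}(i) give $|g|\geq c\,l^{-\beta}\acal$ on $Q(x^0)$. Lemma \ref{exit} applies, and again $x^*\in D_+$.

Every positive nodal domain contains a positive local maximum, so $D_+$ is the only one. The same argument applies to $-u$, with $-b$, $-W$ and $\Gamma_-$ in place of $b$, $W$ and $\Gamma_+$. So there is exactly one negative nodal domain as well. \qed

\section{Proofs of Theorems \ref{main1} and \ref{main2}}

\subsection{Almost orthogonal beams}
Let $\gcal$ be the $2m$-dimensional manifold of oriented great circles, with its rotation-invariant probability measure $\omega$. To $\gamma$ associate the unit null vector $\zeta_\gamma=(e+ie')/\sqrt2\in\C^{n+1}$, which is defined up to a phase. We use the chordal metric
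$$\varrho(\gamma,\gamma')=\big(1-|\langle\zeta_\gamma,\zeta_{\gamma'}\rangle|^2\big)^{1/2}.$$
Let $\phi_\gamma$ be the normalization of $(\zeta_\gamma\cdot x)^l$. Recall that for null vectors $\zeta,\zeta'$, the $L^2$ inner product of $(\zeta\cdot x)^l$ and $(\zeta'\cdot x)^l$ is a constant, depending on $l$, times $\langle\zeta,\zeta'\rangle^l$. By Schur's lemma,
\begin{equation}\label{schur}
\langle f,f'\rangle=N_l\int_\gcal\langle f,\phi_\gamma\rangle\langle\phi_\gamma,f'\rangle\,d\omega(\gamma),\qquad f,f'\in\hcal_l\otimes\C .
\end{equation}

\begin{lem}\label{chern}
Let $f\in E(\gamma,d)$ be a unit beam, and suppose $\varrho=\varrho(\gamma,\gamma')\geq\sqrt{d/l}$. Then
$$|\langle f,\phi_{\gamma'}\rangle|^2\leq\exp\big(-(\sqrt l\,\varrho-\sqrt d)^2\big).$$
\end{lem}

\begin{proof}
Decompose $\zeta_{\gamma'}=\zeta_++\zeta_0+\zeta_-$ orthogonally, with $\zeta_+\in\C\zeta_\gamma$ and $\zeta_-\in\C\overline{\zeta_\gamma}$. For $0<t\leq1$, the operator $t^{\,l-L_\gamma}$ replaces $\zeta_{\gamma'}$ by the null vector $\zeta_++t\zeta_0+t^2\zeta_-$. So
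$$|\langle f,\phi_{\gamma'}\rangle|^2\leq t^{-d}\langle t^{\,l-L_\gamma}\phi_{\gamma'},\phi_{\gamma'}\rangle\leq t^{-d}\big(1-(1-t)\varrho^2\big)^l\leq e^{d(1/t-1)-(1-t)l\varrho^2}.$$
Take $t=\sqrt d/(\sqrt l\,\varrho)$.
\end{proof}

Let $\overline\gcal$ be the quotient of $\gcal$ by reversal of orientation. We also write $\omega$ for its invariant probability measure.

\begin{lem}\label{system}
There are $M_l=(1-o(1))N_l$ unit vectors $v_i=\sqrt2\,\Re f_i\in\hcal_l$, with $f_i\in E(\gamma_i,d_i)$ regular, such that $\langle v_i,v_k\rangle=O(l^{-\infty})$ for $i\neq k$. Moreover $M_l^{-1}\sum_i\delta_{\gamma_i}\to\omega$ weakly on $\overline\gcal$.
\end{lem}

\begin{proof}
Given $\eta>0$, there is $C_\eta$ such that, for all small $R$, disjoint balls with radii in $[R,C_\eta R]$ cover all but measure $\eta$ of $\overline\gcal$. Indeed, by Vitali's theorem finitely many disjoint balls almost fill a Euclidean cube. We shrink them slightly and repeat the pattern in small cubes in almost isometric charts. Consequently we can cover all but $o(1)$ of $\overline\gcal$ by disjoint balls whose radii satisfy $(\log l)^2\leq\sqrt l\,R\leq(\log l)^3$.

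Each ball lifts to two disjoint balls in $\gcal$, centred at a circle $\gamma$ and at its reverse. To these attach $E(\gamma,d)$ and its complex conjugate, with $d=\lfloor(\sqrt l\,R-\log l)^2\rfloor$. By \eqref{schur} and Lemma \ref{chern}, unit vectors attached to different balls of $\gcal$ have inner product at most $N_le^{-(\log l)^2/2}$. The space $E(\gamma,d)$ is exactly orthogonal to its conjugate, so $f\mapsto\sqrt2\,\Re f$ is a real isometry on it.

A ball of radius $R\to0$ in $\gcal$ has measure $\sim c_nR^{2m}$. Taking $f=f'=\phi_\gamma$ in \eqref{schur} gives
$$1=N_l\int(1-\varrho^2)^ld\omega\sim N_l\,c_n\,m!\,l^{-m}.$$
Since $d\sim lR^2$, it follows that
$$\dim_\C E(\gamma,d)=\binom{d+m}m\sim\frac{(lR^2)^m}{m!}\sim N_l\,c_nR^{2m}.$$
So the real dimension of $E(\gamma,d)$ is $(1+o(1))N_l$ times the measure of the ball in $\overline\gcal$.

Each vector of a Haar-random real orthonormal basis of $E(\gamma,d)$ is uniformly distributed. By Proposition \ref{generic}, some such basis has all but a fraction $o(1)$ of its vectors regular. We keep these vectors, for each ball. Since the radii tend to zero, the weak convergence follows.
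\end{proof}

\subsection{Quantum limits of sums of beams}
For $\gamma\in\overline\gcal$, let $\widehat A(\gamma)$ be the average of $\sigma_A$ over the two lifts of $\gamma$ to $S^*S^n$. This is a continuous function of $\gamma$, and $\int\widehat A\,d\omega=\int\sigma_A\,d\mu_L$.

\begin{lem}\label{limit}
Fix $K$, $\delta$ and $A$. Let $U=\sqrt{2/K}\sum_{j=1}^K\pm\Re f_j$, where the $f_j$ are unit beams on $\delta$-separated circles $\gamma_j$. Then, uniformly,
$$\langle AU,U\rangle=\frac1K\sum_{j=1}^K\widehat A(\gamma_j)+o(1).$$
\end{lem}

\begin{proof}
It suffices to argue along sequences for which each $\gamma_j$ converges to a circle $\gamma_j'$. We have $\|(l^{-1}L_{\gamma_j}-1)f_j\|\leq d_j/l$, so $(l^{-1}L_{\gamma_j'}-1)f_j\to0$. The symbol of $l^{-1}L_{\gamma_j'}$ equals $1$ on $S^*S^n$ only along the oriented lift of $\gamma_j'$. By the support and invariance properties of semiclassical measures \cite[Ch.~5]{Zw}, the measure of $f_j$ is normalized length on that lift. The measure of $\overline{f_j}$ is normalized length on the opposite lift. These $2K$ supports are disjoint, so the cross terms tend to zero.
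\end{proof}

\subsection{Proof of Theorem \ref{main1}}
Fix operators $A_1,A_2,\dots$ whose symbols are dense in $C(S^*S^n)$. It is enough to verify \eqref{equi} for these.

Fix an integer $k$. Consider the set $\mathcal O\subset\overline\gcal^K$ of $\delta$-separated $K$-tuples for which
$$\Big|\frac1K\sum_j\widehat{A_q}(\gamma_j)-\int\sigma_{A_q}d\mu_L\Big|<\frac1k,\qquad q\leq k .$$
This set is open. Since $n+1\geq4$, a random great circle almost surely misses any given one. By the law of large numbers, we can choose $K$ a large power of two, and then $\delta$ small, so that $\omega^{\otimes K}(\mathcal O)>1-1/k$.

Partition the vectors of Lemma \ref{system} at random into $K$-tuples, leaving fewer than $K$ over. The law of the circles of one tuple tends weakly to $\omega^{\otimes K}$. So for large $l$ there is a partition in which at least $(1-2/k)N_l$ vectors belong to tuples in $\mathcal O$. To each such tuple apply a $K\times K$ orthogonal matrix with entries $\pm K^{-1/2}$. This gives at least $(1-2/k)N_l$ vectors $U_i$ of the form in Lemma \ref{limit}, with Gram matrix $I+O(l^{-\infty})$.

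We have $\langle U_i,b\rangle=O(l^{-\infty})$. Indeed, $\langle U_i,Z\rangle$ is a bounded multiple of $U_i(p)$, the function $U_i$ is $O(l^{-\infty})$ outside its tubes, and $F$ is exponentially small inside them. Therefore the Gram matrix $G$ of the vectors $U_i+\epsilon b$ satisfies $\|G-I\|\leq CN_l\epsilon^2$. The vectors
$$u_i=\sum_j(G^{-1/2})_{ij}(U_j+\epsilon b)=U_i+\epsilon b+\mathsf e_i$$
are real and orthonormal, and $\|\mathsf e_i\|_{L^2}\leq CN_l\epsilon^2$. Hence
$$\|\mathsf e_i\|_{C^2}\leq Cl^2N_l^{3/2}\epsilon^2\leq\epsilon\,l^{-n-6}.$$
By Proposition \ref{key} and Lemma \ref{limit}, for large $l$ every $u_i$ satisfies
\begin{equation}\label{good}
\nu(u_i)=2,\qquad\Big|\langle A_qu_i,u_i\rangle-\int\sigma_{A_q}d\mu_L\Big|\leq\frac2k\quad(q\leq k).
\end{equation}
Now let $k=k(l)\leq l$ tend to infinity slowly enough that these conclusions remain valid.

It remains to complete the system to a basis that is QUE. Discard $\lceil k^{-1/2}N_l\rceil$ of the $u_i$, and let $V_l\subset\hcal_l$ be the orthogonal complement of the rest. Then $cl\leq\dim V_l=o(N_l)$. The discarded vectors form all but a fraction $2k^{-1/2}$ of an orthonormal basis of $V_l$. By \eqref{good}, for each $q$ the normalized trace of the compression of $A_q$ to $V_l$ tends to $\int\sigma_{A_q}d\mu_L$.

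For a uniformly distributed unit vector $v\in V_l$, this normalized trace is the mean of $\langle A_qv,v\rangle$. By L\'evy's concentration inequality \cite{Le}, a deviation from the mean larger than $l^{-1/4}\|A_q\|$ has probability at most $Ce^{-c\sqrt l}$. A union bound gives an orthonormal basis of $V_l$ with no such deviation for any of its vectors and any $q\leq k$. Adjoin it to the retained $u_i$, and use arbitrary bases for small $l$. The resulting basis of $L^2(S^n)$ is QUE. In $\hcal_l$ all but $o(N_l)$ of its elements have two nodal domains, which gives (ii). \qed

\subsection{Proof of Theorem \ref{main2}}
There is a probability measure $\omega_\mu$ on $\overline\gcal$ with $\int\sigma_A\,d\mu=\int\widehat A\,d\omega_\mu$ for all $A$. It is a weak limit of measures $K^{-1}\sum_{j=1}^K\delta_{\gamma_j}$. After an arbitrarily small perturbation, each of these tuples is $\delta$-separated for some $\delta>0$.

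For a fixed tuple, choose regular beams $f_j\in E(\gamma_j,2)$ by Proposition \ref{generic}, and put $u=\sqrt{2/K}\sum_j\Re f_j+\epsilon b$. For large $l$ we have $\nu(u)=2$ by Proposition \ref{key}. By Lemma \ref{limit}, $\|u\|\to1$ and $\langle Au,u\rangle\to K^{-1}\sum_j\widehat A(\gamma_j)$. Normalize, and let the tuple run through the approximating sequence slowly as $l\to\infty$. \qed

\section{Random beams: Proof of Proposition \ref{generic}}\label{genproof}

Let $f$ be uniformly distributed on the unit sphere of $E=E(\gamma,d)$, and let $D=\dim_\C E$. Then $m<D\lessapprox1$. For $J\leq m$, the projection of $f$ onto a complex $J$-dimensional subspace has density at most $D^J$.

Let $\ell_1,\dots,\ell_J$ be complex linear functionals on $E$. Suppose that for each $j$ there is a unit vector annihilated by $\ell_1,\dots,\ell_{j-1}$ on which $|\ell_j|\geq\sigma_j$. By Gram--Schmidt and the density bound,
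\begin{equation}\label{small}
\mathbb P\big(|\ell_j(f)|\leq t_j\text{ for all }j\big)\lessapprox\prod_{j=1}^J(t_j/\sigma_j)^2 .
\end{equation}

The test vectors are obtained as follows. Fix $\theta$ and $|s^*|\leq4S$. By Lemma \ref{env}(ii), there is $q\in\pcal_{d-1}$ with $\|q\|_G=1$ and $|q(s^*)|\gtrapprox\ecal_d(s^*)$. By Lemma \ref{amp} and \eqref{ladder}, each of the polynomials
\begin{equation}\label{test}
q,\qquad(s_i-t)\,q\quad(|t|\leq4S)
\end{equation}
is the amplitude $a(\theta,\cdot)$ of a beam of norm $\widetilde O(1)$.

\subsection{Condition (R1)}
At a fixed point $(\theta,s^*)$, consider the $m$ functionals $a,\partial_{s_2}a,\dots,\partial_{s_m}a$. The test polynomials $q$ and $(s_i-s_i^*)q$ show that we may take every $\sigma_j\gtrapprox\ecal_d(s^*)$.

Choose an $l^{-\kappa}$-net in $\{(\theta,s):|s|\leq S\}$ with $\widetilde O(l^{n\kappa})$ points. If (R1) fails, Lemma \ref{env}(i) shows that all $m$ functionals are $\widetilde O(l^{-\kappa}\ecal_d)$ at some point of the net. By \eqref{small}, this has probability
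$$\lessapprox l^{n\kappa}\,l^{-2m\kappa}=l^{-(n-2)\kappa},$$
which tends to zero since $n\geq3$.

\subsection{Condition (R2)}
Consider the lines parallel to the $s_2$-axis through points of $l^{-3\kappa}\mathbb Z^m$. If (R2) fails, there are an angle $\theta$ and two of these lines, differing by a translation of length $l^{-3\kappa}$ in the $s_1$-direction, with the following property. They contain points $s^*$ and $s^{**}$ respectively, both of norm at most $3S$, at which $|a(\theta,\cdot)|<l^{-\beta}\ecal_d$.

Round $\theta$, $s_2^*$ and $s_2^{**}$ to multiples of $l^{-\beta}$. By Lemma \ref{env}(i), we still have $|a|\lessapprox l^{-\beta}\ecal_d$ at both points. The number of rounded configurations is $\widetilde O(l^{3\kappa(m-1)+3\beta})$.

For each configuration, apply \eqref{small} with $\ell_1=a(\theta,s^{**})$ and $\ell_2=a(\theta,s^*)$. We may take $\sigma_1\gtrapprox\ecal_d(s^{**})$. The test polynomial $(s_1-s_1^{**})q$ in \eqref{test} gives $\sigma_2\gtrapprox l^{-3\kappa}\ecal_d(s^*)$. So each configuration has probability $\widetilde O(l^{-4\beta+6\kappa})$. The total probability that (R2) fails is
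$$\lessapprox l^{-\beta+3n\kappa}=l^{-7/100}.$$
This completes the proof of Proposition \ref{generic}. \qed

\end{document}
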